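\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{titlesec}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sh}{\mathsf{Sh}}
\newcommand{\Map}{\mathrm{Map}}

\titleformat{\subsubsection}[runin]{\normalfont}{\thesubsubsection}{0pt}{}[.]
\csname @addtoreset\endcsname{subsubsection}{section}
\newcommand{\block}[1]{\par\subsubsection{} #1\par\bigskip}
\newcommand{\blockn}[1]{\par #1\par\bigskip}
\newcommand{\stmt}[2]{\leavevmode\par\medskip\textbf{#1 : }{\itshape #2}\par\medskip}
\newcommand{\Th}[1]{\stmt{Theorem}{#1}}
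\newcommand{\Prop}[1]{\stmt{Proposition}{#1}}
\newcommand{\Cor}[1]{\stmt{Corollary}{#1}}
\newcommand{\Lem}[1]{\stmt{Lemma}{#1}}
\newcommand{\Def}[1]{\stmt{Definition}{#1}}
\newcommand{\Dem}[1]{\par\smallskip\textbf{Proof : }\par #1 $\square$\par\medskip}

\begin{document}

\title{On toposes and higher toposes generated by finite objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove constructively that a topos has a generating set of Kuratowski finite objects if and only if it is separated and its localic reflection is zero dimensional. This removes decidability from both sides of a theorem of S.~Henry. The same statement is the case $k=0$ of a theorem about arbitrary geometric morphisms of $\infty$-toposes: there are enough objects whose homotopy is cardinal finite below degree $k$ and Kuratowski finite in degree $k$ exactly when the localic reflection is zero dimensional and the first $k+1$ iterated diagonals are proper. For $k=\infty$ we show that the result holds for truncated objects and fails in general.
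\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{Keywords.} separated topos, Kuratowski finite object, $\infty$-topos, proper map.}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 18B25, 18N60, 03G30.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\tableofcontents

\section{Introduction}

\blockn{A topos is separated when its diagonal is proper, which says roughly that the space of isomorphisms between two points is compact. Since compact groups act on sets with finite orbits, one expects such a topos to contain many finite objects. I.~Moerdijk and J.~Vermeulen, who introduced the notion in \cite{MV}, showed that a pointed hyperconnected separated topos is the topos of actions of a compact localic group. S.~Henry related separation to finite objects for boolean toposes in \cite{HenryMeasure}, and then proved the following constructive theorem \cite[3.1]{Henry}: generation by cardinal finite objects is equivalent to the conjunction of local decidability, separation, and zero dimensionality of the localic reflection. Further characterizations in the connected case, over the classical category of sets, were given by C.~Berger and V.~Iwaniack \cite{BI}.}

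\blockn{Decidability enters both halves of Henry's proof. It makes the naturality conditions on an isomorphism of points closed, and it drives the induction which produces finite stable subsets. Our first result is that it can nevertheless be dropped. Theorem \ref{ThA} states that, constructively, \emph{a topos is generated by Kuratowski finite objects if and only if it is separated and its localic reflection is zero dimensional}. Henry's theorem is the locally decidable case.}

\blockn{Decidability of an object is itself a finiteness condition, on the diagonal of that object. Kuratowski finiteness and cardinal finiteness are therefore the first two terms of a sequence of conditions, which we call $k$-finiteness and which are all distinct in higher topos theory. Our main theorem (\ref{ThB}) treats them all: \emph{a geometric morphism of $\infty$-toposes is generated by $k$-finite objects if and only if it is zero dimensional and its first $k+1$ diagonals are proper}. Corollary \ref{CorSep} describes the $\infty$-toposes whose first $k+1$ diagonals are proper without any assumption of zero dimensionality.

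The closest earlier results in this direction that we know of are J.~Lurie's characterizations of profinite $\infty$-toposes among the bounded coherent ones \cite[E.3]{SAG}, and the higher Galois theory of M.~Hoyois \cite{Hoyois}. Theorem \ref{ThB} assumes no compactness, coherence, local connectedness, boundedness or hypercompleteness, and no existence of points.}

\blockn{From \cite{Henry} we take the shape of the statement, the logical framework and the treatment of supports. The rest of the argument is different, and uses neither localic groups, nor descent, nor Tychonoff's theorem. Properness of the diagonal covers each object by subobjects which are contained in a finite set. Repeating this gives a decreasing chain interlaced with finite sets, and the pigeonhole principle forces one of its terms to be finite. The higher degrees are reached by applying the first step to the diagonal itself.}

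\blockn{Section \ref{SecPrelim} fixes the framework and proves three lemmas on diagonals. Section \ref{SecStatement} states the two theorems and shows that their conditions are necessary. Section \ref{SecKur} contains the pigeonhole argument and finishes the proof of theorem \ref{ThA}, and section \ref{SecGen} finishes that of theorem \ref{ThB}. Section \ref{SecInf} deals with $k=\infty$.}

\section{Preliminaries}
\label{SecPrelim}
\renewcommand{\thesubsubsection}{\arabic{section}.\arabic{subsection}.\arabic{subsubsection}}

\subsection{The logical framework}

\blockn{We work in two settings. The \emph{ordinary setting} is that of \cite{Henry}: sets are the objects of an elementary topos $\Scal$ with a natural number object, toposes are bounded over $\Scal$, and the logic is intuitionistic. The \emph{higher setting} is that of the $\infty$-toposes of \cite{HTT}. There the metatheory is classical, but we work over an arbitrary base $\infty$-topos.

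The arguments which concern only degree $0$ are written once and can be read in either setting. In the ordinary one, $\tau_0$ is the identity functor. The one point where this reading needs care is discussed in \ref{EndA}.}

\blockn{A \emph{cover} is an effective epimorphism. We write $\tau_j$ for $j$-truncation, and call a map $j$-connected if its relative $j$-truncation is an equivalence. The $0$-truncated objects of $\Xcal$ form an ordinary topos $\Xcal_{\leqslant 0}$.

In the higher setting, internal logic is only used in the ordinary toposes $(\Xcal_{/U})_{\leqslant 0}$, and we then say ``internally over $U$''. Pullback along a map $U' \to U$ is a logical functor between these toposes, conservative if the map is a cover. So an internal statement over $U$ has a truth value, which is a subobject of $U$ compatible with pullback.}

\subsection{Topos theoretic preliminaries}

\block{\emph{Finite} always means Kuratowski finite, that is, a quotient of some $\{1,\dots,n\}$. A set is \emph{cardinal finite} if it is in bijection with some $\{1,\dots,n\}$, or equivalently if it is finite and decidable. We use freely that a finite set is empty or inhabited, and that quantifying a decidable property over a finite set gives a decidable property. See \cite[D5.4]{Elephant}.}

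\block{Let $f:\Xcal \to \Bcal$ be a geometric morphism. A \emph{family} $X/S$ of $f$ is an object $S$ of $\Bcal$ together with a map $X \to f^*S$ in $\Xcal$. A morphism of families $U/T \to X/S$ consists of compatible maps $T \to S$ and $U \to X$. It is a \emph{cover} if $U \to X$ is one; nothing is required of $T \to S$. We often omit $f^*$ and the index $S$ from the notation.

Truncations and homotopy objects of a family are computed in $\Xcal_{/f^*S}$. Thus the \emph{support} $\tau_{-1}X$ is a subobject of $f^*S$. For $j \geqslant 0$, $\pi_jX$ is an object of $(\Xcal_{/X})_{\leqslant 0}$, as in \cite[6.5.1]{HTT}. In particular $\pi_0X$ is the pullback of $\tau_0X$ to $X$. A morphism of families $U \to X$ induces a map $\pi_jU \to \pi_jX$ over $U$, where the target is implicitly pulled back.}

\block{\label{DefFin}\Def{Let $k \geqslant 0$. A family $X/S$ is $k$-finite over its support if $\pi_jX$ is cardinal finite for $0 \leqslant j<k$ and $\pi_kX$ is finite. It is $k$-finite if, in addition, its support is complemented in $f^*S$. The morphism $f$ is generated by $k$-finite objects if every family is covered by a $k$-finite family.}

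A family is $0$-finite exactly when $\tau_0X$ is finite. Explicitly, $f^*S$ is covered by objects $C$ having finitely many maps $C \to X$ over $f^*S$ whose graphs cover $C \times_S X$. A $0$-truncated family is $1$-finite exactly when it is cardinal finite.

These conditions pass to coproducts $\coprod X_\alpha / \coprod S_\alpha$, so a jointly covering collection of families is as good as a single cover. When $\Bcal$ is the topos of sets, or the $\infty$-topos of spaces, the definition says that each object of $\Xcal$ is covered by a coproduct of $k$-finite objects. Generation is always meant in this sense.}

\block{\label{Proper}The frame $f_*\Omega$ defines a locale $L_f$ in $\Bcal_{\leqslant 0}$, the \emph{localic reflection} of $f$. We call $f$ \emph{zero dimensional} if, internally, the complemented opens form a basis of $L_f$. This means that each subobject of each $f^*S$ is the image of a complemented subobject of $f^*T$, for some $T \to S$. Equivalently, every family is covered by one with complemented support.

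A morphism $g:\Ycal \to \Zcal$ is \emph{proper} if $L_g$ is compact. For ordinary toposes this is the definition of \cite{MV}. For $\infty$-toposes it is the lowest level of the hierarchy of compactness conditions discussed in \cite{MWproper}, and is much weaker than properness in the sense of \cite[7.3.1]{HTT}. Written externally, it is the following condition.

\begin{quote}
(P) Let $I \to Z$ be a map in $\Zcal$, and let $E \to g^*I$ be a map such that $E \to g^*Z$ is a cover. Then $Z$ is covered by maps $Z' \to Z$, each having finitely many lifts $s_1,\dots,s_m:Z' \to I$ such that the pullbacks $s_l^*E$ together cover $g^*Z'$.
\end{quote}

There is no need to take $I$ and $Z$ truncated here. Indeed, the image of $E$ is given by a map $I \to g_*\Omega$, which factors through $\tau_0I$, and $I \to \tau_0I \times_{\tau_0Z} Z$ is a cover.

Closed embeddings are proper. Proper maps compose: apply (P) for the second map to the lists $(s_1,\dots,s_m)$ provided by the first, and concatenate.}

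\subsection{Fibre products and diagonals}

\blockn{Let $\Pcal=\Xcal \times_\Bcal \Xcal$, with projections $p_1,p_2$, and let $\Delta=\Delta_f:\Xcal \to \Pcal$ be the diagonal. We call $f$ \emph{separated} if $\Delta_f$ is proper. The iterated diagonals are $\Delta^1_f=\Delta_f$ and $\Delta^{r+1}_f=\Delta^r_{\Delta_f}$.

Two families $U/S$ and $V/S$ define a \emph{box} $U \boxtimes_S V=p_1^*U \times_S p_2^*V$ in $\Pcal$, and $\Delta^*(U \boxtimes_S V)=U \times_S V$. A coproduct of boxes is a box, indexed by the coproduct of the indices.}

\block{\label{Box}\Lem{(i) Let $I \to U \boxtimes_S V$ be a map in $\Pcal$. There are morphisms $u:U'/T \to U/S$ and $v:V'/T \to V/S$, above the same map $T \to S$, such that $u \boxtimes v$ lifts to a cover $U' \boxtimes_T V' \to I$.

(ii) The localic reflection of $\Pcal \to \Bcal$ is $L_f \times L_f$.}

\Dem{The slice of $\Pcal$ over $U \boxtimes_S V$ is the fibre product of $\Xcal_{/U}$ and $\Xcal_{/V}$ over $\Bcal_{/S}$. It is therefore enough to show, for any $f:\Xcal \to \Bcal$ and $g:\Ycal \to \Bcal$, that each object of $\Xcal \times_\Bcal \Ycal$ is covered by boxes and that the localic reflection is $L_f \times L_g$.

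In the ordinary setting, the first claim follows from the construction of the fibre product on a product of sites. The second follows from the stability of the hyperconnected-localic factorization under pullback \cite[C2.4.11, C2.4.12]{Elephant}.

In the higher setting we use the description of fibre products due to L.~Martini and S.~Wolf \cite[section 4.7, proposition 4.7.1]{MWtopos}. Regard $\Xcal$ and $\Ycal$ as the $\Bcal$-categories $S \mapsto \Xcal_{/f^*S}$ and $S \mapsto \Ycal_{/g^*S}$. The fibre product is their tensor product. Its objects are the contravariant $\Bcal$-functors $F$ from $\Xcal$ to $\Ycal$ which send $\Bcal$-indexed colimits to limits, with
\[ \Map(U \boxtimes_S V,F) \simeq \Map_{/g^*S}(V,F(U)). \]
Hence boxes detect equivalences. Applied to the inclusion into $F$ of the union of the images of all boxes, this gives the first claim.

The object $F$ is subterminal if and only if all the $F(U)$ are. In that case $F(U)$ depends only on the support of $U$, which is the colimit of the \v{C}ech nerve of $U$. So the subterminal objects are the internal maps $f_*\Omega \to g_*\Omega$ sending joins to meets, and $U \boxtimes V \leqslant F$ means $V \leqslant F(U)$. The same holds over each object of $\Bcal$. This is the description in \cite[chapter I]{JT} of $f_*\Omega \otimes g_*\Omega$, the frame of $L_f \times L_g$.}}

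\block{\label{Haus}\Lem{If $f$ is separated, then the locale $L_f$ is separated. If $f$ is also proper then, internally, every map from $L_f$ to a discrete locale factors through some $\{1,\dots,n\}$.}

\Dem{Let $O$ be the largest subterminal object of $\Pcal$ with $\Delta^*O=\emptyset$. Let $I \subset Z$ be a monomorphism of $\Pcal$ inverted by $\Delta^*$. By (P), $Z$ is covered by objects $Z'$ which either lift to $I$ (if $m>0$) or satisfy $\Delta^*Z'=\emptyset$ (if $m=0$). So $Z=I \cup (Z \times O)$. By \ref{Box}(ii) this applies to the opens of $L_f \times L_f$, and shows that the diagonal of $L_f$ is the closed complement of $O$.

For a compact separated locale, global sections commute with filtered colimits \cite[III.2.8]{MV}. The second claim follows, since each set is the filtered colimit of the sets $\{1,\dots,n\}$ mapping to it.}}

\block{\label{Diag}To a family $X/S$ of $f$ we attach a family of $\Delta$, indexed by $X \boxtimes_S X$:
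\[ \delta X \;=\; \big( X \longrightarrow X \times_S X=\Delta^*(X \boxtimes_S X) \big). \]
The construction $\delta$ is functorial and preserves covers. The support of $\delta X$ is the preimage of the diagonal of $\tau_0X$, and $\pi_j(\delta X) \simeq \pi_{j+1}X$ naturally in $X$ \cite[6.5.1.3]{HTT}.

\Lem{(i) Let $E/I$ be a family of $\Delta$, and let $I \to U \boxtimes_S V$ be a map. There are a family $W/T$ of $f$ and a cover $\delta W \to E/I$ such that $W \boxtimes_T W \to U \boxtimes_S V$ is of the form $u \boxtimes v$.

(ii) Every cover of $\delta X$ is refined by $\delta w$, for some cover $w:W \to X$.}

\Dem{Cover $I$ by $U' \boxtimes_T V'$ as in \ref{Box}(i), and let $W=E \times_{\Delta^*I} (U' \times_T V')$. Then $W$ covers $E$. The projections of $W$ to $U'$ and $V'$ give a map $W \boxtimes_T W \to U' \boxtimes_T V' \to I$ compatible with $W \to E$. This proves (i).

For (ii), apply (i) with $U=V=X$. The resulting cover $\delta W \to \delta X$ consists of $u \boxtimes v$, a cover $w:W \to X$, and an identification of $(w,w)$ with $(u,v)$ as maps to $X \times_S X$. This identifies $u$ and $v$ with $w$ over $S$, and hence the morphism with $\delta w$.}}

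\section{Statement of the main results}
\label{SecStatement}
\renewcommand{\thesubsubsection}{\arabic{section}.\arabic{subsubsection}}

\block{\label{ThA}The first theorem belongs to the ordinary setting, and so is constructive.

\Th{For a topos $\Tcal$ the following are equivalent:
\begin{enumerate}
\item $\Tcal$ has a generating set of Kuratowski finite objects.
\item Each object of $\Tcal$ is the union of its Kuratowski finite subobjects.
\item $\Tcal$ is separated and its localic reflection is zero dimensional.
\end{enumerate}}

The first two conditions are equivalent, as one sees by taking images in one direction and the finite subobjects of a set of generators in the other. They say that $\Tcal \to \Scal$ is generated by $0$-finite objects. Finite subobjects of decidable generators are cardinal finite, so the theorem contains \cite[3.1]{Henry}.}

\block{\label{ThB}\Th{Let $f:\Xcal \to \Bcal$ be a geometric morphism of $\infty$-toposes and let $k \geqslant 0$. Then $f$ is generated by $k$-finite objects if and only if both of the following hold:
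\begin{itemize}
\item $f$ is zero dimensional.
\item $\Delta^1_f,\dots,\Delta^{k+1}_f$ are proper.
\end{itemize}}}

\block{Theorem \ref{ThA} applies to more toposes than \cite[3.1]{Henry}, even classically. To see this we move an example of \cite[2.2.5]{Henry} to a Stone space. On $\N \cup \{\infty\}$, let $G$ be the quotient of the constant group $\Z/2$ whose stalk is $\Z/2$ at $\infty$ and trivial elsewhere. The topos of $G$-sheaves is generated by the finite objects $G \times C$, with $C$ clopen. On a decidable $G$-sheaf the fixed points of the involution are dense and complemented, so the action is trivial. Hence $G$ is not covered by decidable objects.

No condition can be omitted from theorem \ref{ThB}. All the diagonals of $\sh([0,1])$ are proper, but it is not zero dimensional. For $r \geqslant 1$, the $\infty$-topos of spaces over $K(\Z,r)$ is zero dimensional. Its $i$-th diagonal is \'etale, with non-empty fibres $\Omega^iK(\Z,r)$, so it is proper exactly when $i \neq r$.}

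\blockn{The rest of this section proves necessity in both theorems. A $k$-finite family has complemented support, so zero dimensionality is clear.}

\block{\label{Nec}\Prop{In either setting, a morphism $f$ generated by $0$-finite objects is separated.}

\Dem{We check (P) for $\Delta$. Let $I \to Z$ and $E \to \Delta^*I$ be given, with $E$ covering $\Delta^*Z$. We may pull back to a cover of $Z$. By \ref{Box}(i) and the hypothesis, we can thus assume that $Z=U \boxtimes_S V$ with $V/S$ a $0$-finite family. After slicing $\Bcal$ we have $S=1$.

We may also replace $E/I$ by any family covering it. By \ref{Diag}(i) we can thus assume that $E/I=\delta W$ for a family $W/T$, and that $I \to Z$ is $u \boxtimes v$. The assumption on $E$ now says that $(u,v):W \to U \times V$ is a cover.

\emph{First we refine $U$.} As $V$ is $0$-finite and $(u,v)$ is a cover, $U$ is covered by maps $\gamma:C \to U$ for which there are $w_1,\dots,w_n:C \to W$ such that
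\[ uw_i \simeq \gamma, \qquad \text{and the graphs of the } vw_i \text{ cover } C \times V. \]
The $w_i$ make $C$ a family indexed by $T^n$. Replace it by a $0$-finite family covering it. The two properties above persist. Now $C/R$ is $0$-finite and each $w_i$ is a morphism of families $C/R \to W/T$.

\emph{Next we refine $V$.} Fix such a $C/R$. Since it is $0$-finite, $f^*R \times V$ is covered by objects $D$ having maps $c_1,\dots,c_m:D \to C$ over $R$ whose graphs cover $C \times_R D$. Let $\beta:D \to V$ be the projection. Each $(c_l,\beta):D \to C \times V$ factors locally through the graph of some $vw_i$. After refining $D$, we therefore have indices $i(l)$ with
\[ vw_{i(l)}c_l \simeq \beta \qquad (1 \leqslant l \leqslant m). \]

As $C$ and $D$ vary, the maps $\gamma \boxtimes \beta:C \boxtimes_R D \to U \boxtimes V$ cover $Z$. By the displayed identifications,
\[ s_l=w_{i(l)} \boxtimes (w_{i(l)}c_l) \;:\; C \boxtimes_R D \longrightarrow W \boxtimes_T W \]
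is a lift of $\gamma \boxtimes \beta$. The restriction of $\Delta^*s_l:C \times_R D \to W \times_T W$ to the graph of $c_l$ factors through the diagonal of $W$. So this graph factors through $s_l^*E$. These graphs cover $C \times_R D$, which proves (P).}}

\block{\Cor{If a morphism $f$ of $\infty$-toposes is generated by $k$-finite objects, then $\Delta^1_f,\dots,\Delta^{k+1}_f$ are proper.}

\Dem{A $k$-finite family is $0$-finite, so $\Delta_f$ is proper by \ref{Nec}. Suppose $k \geqslant 1$. By \ref{Diag}(i), with $U$, $V$ and $S$ terminal, each family of $\Delta_f$ is covered by some $\delta W$. Covering $W$ in turn, we can take it $k$-finite. Then $\tau_0W$ is decidable, so the support of $\delta W$ is complemented. As $\pi_j(\delta W)=\pi_{j+1}W$, the family $\delta W$ is $(k-1)$-finite. Thus $\Delta_f$ is generated by $(k-1)$-finite objects, and we conclude by induction.}}

\section{Proof in the Kuratowski finite case}
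\label{SecKur}

\blockn{In this section we show that properness of $\Delta^{j+1}_f$ allows one to make $\pi_j$ finite. Theorem \ref{ThA} needs only the case $j=0$, and not part (b) of proposition \ref{Small}.}

\block{\Def{A morphism of families $U \to X$ is $j$-small if, internally over $U$, the image of $\pi_jU \to \pi_jX$ is contained in a finite subset of $\pi_jX$. It is strongly $j$-small if, internally over $U$, this map factors through some $\{1,\dots,n\}$ as a map of sets.}

Both properties are preserved by precomposition with any morphism of families.}

\block{\label{Small}\Prop{(a) If $\Delta^{j+1}_f$ is proper, every family of $f$ has a $j$-small cover.

(b) If $\Delta^{j+1}_f$ and $\Delta^{j+2}_f$ are proper, every family of $f$ has a strongly $j$-small cover.}

\Dem{We argue by induction on $j$, for all $f$ at once.

Let $j=0$. Given $X/S$, put $A=\tau_0X$, and let $A^*=\coprod_n A^n$ be the family of lists of elements of $A$, with products taken over $S$. Consider
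\[ I=X \boxtimes_S A \longrightarrow Z=p_1^*X. \]
Its image under $\Delta^*$ is the projection $X \times_S A \to X$, which has the section $a:x \mapsto (x,[x])$. The object of lists of elements of $I$ over $Z$ is $X \boxtimes_S A^*$.

In case (a), apply (P) to this section. We obtain a map $Z' \to X \boxtimes_S A^*$ such that $Z'$ covers $Z$ and such that, on $\Delta^*Z'$, the class $[x]$ occurs in the list.

In case (b), $\Delta$ is proper and separated. Internally over $Z$, the section $a$ is a map from $L_\Delta$ to the discrete locale $I$. Let $Z'$ be the object of its factorizations through some $\{1,\dots,n\}$, which covers $Z$ by \ref{Haus}. We obtain the same data as before, and also a map $c:\Delta^*Z' \to \N$ giving a position at which $[x]$ occurs.

By \ref{Box}(i), cover $Z'$ by a box $U \boxtimes_T V$ whose map to $X \boxtimes_S A^*$ is of the form $x \boxtimes \ell$. Let $W=U \times_T V$. The morphism $W/T \to X/S$ given by $(u,v) \mapsto x(u)$ is a cover, being the image under $\Delta^*$ of a cover of $Z$.

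Let $((u,v),(u',v'))$ be a generalized element of $W \times_T W$. Then $(u',v)$ is also a generalized element of $W$. So $[x(u')]$ occurs in the list $\ell(v)$, and in case (b) it does so at position $c(u',v)$. But $\pi_0W$ is the relative $0$-truncation of the first projection $W \times_T W \to W$. Hence, at $(u,v)$, the image of $\pi_0W \to \pi_0X$ is contained in the set of entries of $\ell(v)$. In case (b) this map factors through the set of positions of $\ell(v)$. This settles $j=0$.

For $j \geqslant 1$, apply the induction hypothesis to the morphism $\Delta_f$ and its family $\delta X$. This gives a (strongly) $(j-1)$-small cover of $\delta X$. By \ref{Diag}(ii) we can take it of the form $\delta w$, with $w$ a cover of $X$. Since $\pi_{j-1}(\delta w)=\pi_j(w)$, the cover $w$ is (strongly) $j$-small.}}

\block{\label{Pigeon}\Prop{Assume that every family has a $j$-small cover. Then every family $X$ has a cover $Y \to X$ such that $\pi_jY$ is finite and $\pi_jY \to \pi_jX$ is injective.}

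\Dem{Let $U_1/T_1 \to X/S$ be a $j$-small cover. Then $U_1$ is the union, over $n \in \N$, of the truth values of the statements
\[ \exists x_1,\dots,x_n \in \pi_jX, \quad \mathrm{im}(\pi_jU_1 \to \pi_jX) \subset \{x_1,\dots,x_n\}. \]
Fix $n$ and replace $U_1$ by the corresponding subobject. It is enough to cover its image in $X$ by families of the required kind.

Let $N=2^n+1$, and take $j$-small covers
\[ U_N/T_N \to \dots \to U_2/T_2 \to U_1/T_1. \]
Let $H_i$ be the image of $\pi_jU_i \to \pi_jX$, and let $V_i \subset U_i$ be the truth value of ``$H_i$ is finite''. We claim that the preimages of $V_1,\dots,V_N$ cover $U_N$.

We reason internally over $U_N$. By smallness there are finite subsets $F_i$ of $\pi_jX$ with
\[ H_N \subset F_N \subset H_{N-1} \subset \dots \subset F_2 \subset H_1 \subset F_1=\{x_1,\dots,x_n\}. \]
Enumerate $F_i$ and choose an index for each of the finitely many terms. This writes $F_i=\{x_l \mid l \in J_i\}$ for a finite subset $J_i$ of $\{1,\dots,n\}$. The finite subsets of $\{1,\dots,n\}$ form a cardinal finite set with $2^n$ elements, so $J_i=J_{i'}$ for some $i<i'$. Then $F_i=F_{i'} \subset H_i \subset F_i$, and $H_i$ is finite. This proves the claim.

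As $U_N$ covers $U_1$, the images of the $V_i$ in $X$ cover that of $U_1$. Moreover $\pi_jV_i$ is the restriction of $\pi_jU_i$. For $j \geqslant 1$ this holds for any subobject. For $j=0$ it holds because $H_i$, and hence $V_i$, is pulled back from $f^*T_i$.

Finally, factor $V_i \to Y_i \to X \times_S T_i$ as a $(j-1)$-connected map followed by a $(j-1)$-truncated one. For $j=0$ this is the image factorization. The first map is a cover and is surjective on $\pi_j$, and the second is injective on $\pi_j$. So the pullback of $\pi_jY_i$ to $V_i$ is $H_i$, and $\pi_jY_i$ is finite. The families $Y_i/T_i$ are as required.}}

\block{\label{EndA}We can now finish the proof of theorem \ref{ThA}. Let $\Tcal$ be separated and let $X$ be an object of $\Tcal$. Call a subobject $U \subset V$ small in $V$ if $U/1 \to V/1$ is $0$-small. Taking images in \ref{Small}(a), we see that each subobject $V$ of $X$ is the union of the set of all subobjects small in $V$.

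Use these canonical covers in the proof of \ref{Pigeon}. Then $T_i$ is a set of chains of subobjects of $X$, each small in the preceding one, and $U_i$ is the family of their last terms. So that proof needs neither a choice principle nor an induction involving unbounded quantifiers. It shows that $X$ is the union of its subobjects $Y$ which are finite over their support.

If $C$ is a complemented subterminal object contained in the support of such a $Y$, then $Y \times C$ is finite. When the localic reflection is zero dimensional, these objects cover $Y$. So (3) implies (2) in theorem \ref{ThA}. The converse was proved in section \ref{SecStatement}. $\square$}

\section{Proof in the general case}
\label{SecGen}

\blockn{We now work in the higher setting. Two steps remain: making $\pi_j$ decidable, and treating all the degrees together. We begin with the usual procedure for killing homotopy classes, carried out in an $\infty$-topos.}

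\block{\label{Kill}\Lem{Let $U$ be an object of an $\infty$-topos, let $j \geqslant 1$, and let $N$ be a normal subgroup of $\pi_jU$. There is a cover $U \to Y$ inducing $\pi_jU/N \simeq \pi_jY$, such that every map from $U$ to a $j$-truncated object which kills $N$ factors through $Y$.}

\Dem{Let $M \subset U^{\Sph^j}$ be the preimage of $N$, and let $Y$ be the pushout of
\[ U \longleftarrow M \times \Sph^j \longrightarrow M. \]
The right-hand map is a cover, hence so is $U \to Y$. If $X$ is $j$-truncated then $\pi_jX=X^{\Sph^j}$, with the constant maps as unit. So if $U \to X$ kills $N$, the map $M \times \Sph^j \to X$ factors through $M$, and $U \to X$ extends to $Y$.

It remains to compute $\pi_jY$. In spaces, $Y$ is obtained by gluing $M \times D^{j+1}$ to $U$. It is a relative CW complex with cells of dimension at least $j+1$. The $(j+1)$-cells correspond to the vertices of $M$, and their attaching maps represent exactly the classes in $N$. So $\pi_jY=\pi_jU/N$. The case of presheaves follows pointwise.

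A general $\infty$-topos is a left exact localization of one of presheaves. Apply the presheaf case to $U$ and to the preimage of $N$ in the homotopy group of the presheaf $U$, and then localize. The localization preserves the construction of $Y$, as well as homotopy groups.}}

\block{\label{Dec}\Prop{Assume that every family has a strongly $j$-small cover. Then every family is covered by one whose $\pi_j$ is cardinal finite.}

\Dem{It is enough to cover $X/S$ by a family with decidable $\pi_j$. Indeed, \ref{Pigeon} then gives a further cover whose $\pi_j$ is a finite subobject of a decidable one.

By the hypothesis and \ref{Pigeon}, there is a strongly $j$-small cover $U/T \to X/S$ with $\pi_jU$ finite. We work over $f^*T$, and put $X'=X \times_S T$. We shall construct a map $Y \to \tau_jX'$ whose image contains that of $U$, with $\pi_jY$ decidable. Then $Y \times_{\tau_jX'} X'$ covers $X$. Its projection to $Y$ is $j$-connected, so its $\pi_j$ is decidable too.

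\emph{The case $j=0$.} Let $A=\tau_0U$. Internally, if $A$ is inhabited then it is finite and $A \to \tau_0X'$ factors through a map $c:A \to \{1,\dots,n\}$. Let $Y \subset 2^A$ be the object of inhabited complemented subsets on which $A \to \tau_0X'$ is constant, and send each of them to its value. Given two elements of $Y$, the set $A$ is inhabited, hence finite, so their equality is decidable. Each $a \in A$ belongs to $c^{-1}(c(a)) \in Y$, so the image of $Y$ contains that of $U$.

\emph{The case $j \geqslant 1$.} Internally over $U$, the group $G=\pi_jU$ is finite, and $G \to \pi_jX'$ factors through a map of sets $c:G \to \{1,\dots,n\}$. The set
\[ \{ g \in G \mid \forall x,y \in G,\ c(xgy)=c(xy) \} \]
is a normal subgroup of $G$. It is complemented because $G$ is finite. It lies in the kernel of $G \to \pi_jX'$, because its elements satisfy $c(g)=c(1)$.

So the object $U' \to U$ of complemented normal subgroups of $G$ contained in this kernel is a cover. Over $U'$ there is a tautological such subgroup; let $N$ be its preimage in $\pi_jU'$. Then $N$ is normal, complemented, and killed by $U' \to \tau_jX'$. Lemma \ref{Kill} gives a factorization $U' \to Y \to \tau_jX'$ in which $\pi_jY$ pulls back to $\pi_jU'/N$ on the cover $U'$. This quotient is decidable, hence so is $\pi_jY$.}}

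\block{\label{Splice}\Prop{If $\Delta^1_f,\dots,\Delta^{k+1}_f$ are proper, then every family is covered by one which is $k$-finite over its support.}

\Dem{We go down from degree $k$ to degree $0$. By \ref{Small}(a) and \ref{Pigeon}, the given family is covered by one whose $\pi_k$ is finite.

Let $0 \leqslant j<k$, and suppose that $Y/S$ satisfies the required conditions in degrees $j+1,\dots,k$. By \ref{Small}(b) and \ref{Dec}, it has a cover $U/T$ with $\pi_jU$ cardinal finite. Put $Y'=Y \times_S T$, and form over $T$ the family
\[ W=\tau_jU \times_{\tau_jY'} Y'. \]
The cover $U \to Y$ factors through $W$, so $W$ covers $Y$. The projection $W \to \tau_jU$ is a pullback of $Y' \to \tau_jY'$, hence is $j$-connected. So $\pi_jW$ is cardinal finite. In degrees above $j$, the homotopy groups of $W$ and of $Y'$ are those of these two maps, by the long exact sequence. So $W \to Y$ induces isomorphisms in those degrees. Thus $W$ satisfies the required conditions in degrees $j,\dots,k$.}}

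\block{This finishes the proof of theorem \ref{ThB}. Assume its two conditions, and cover a given family by $Y/S$ as in \ref{Splice}. By zero dimensionality, the support of $Y$ is the image of a complemented subobject $C \subset f^*T$, for some $T \to S$. The family $(Y \times_S C)/T$ covers $Y$, has support $C$, and has the same homotopy objects as $Y$. So it is $k$-finite. $\square$}

\block{\label{CorSep}As the theorem holds over any base, the two conditions can be separated.

\Cor{The first $k+1$ diagonals of an $\infty$-topos $\Xcal$ are proper if and only if its localic reflection $L$ is separated and every object is covered by objects which are $k$-finite over their support.

Constructively, an ordinary topos is separated if and only if its localic reflection is separated and every object is a union of subobjects which are finite over their support.}

\Dem{Necessity follows from \ref{Haus} together with \ref{Splice}, or with \ref{EndA} in the ordinary setting.

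Conversely, let $h:\Xcal \to \sh(L)$ be the canonical morphism. The index of any family of $h$ is covered by opens of $L$. An object which is $k$-finite over its support $\sigma$ is a $k$-finite family of $h$ indexed by $\sigma$. So $h$ is generated by $k$-finite objects, and $\Delta_h^1,\dots,\Delta_h^{k+1}$ are proper by section \ref{SecStatement}.

The diagonal of $\Xcal$ is $\Delta_h$ followed by $\Xcal \times_{\sh(L)} \Xcal \to \Xcal \times \Xcal$. The latter map is a pullback of the diagonal of $L$, hence a closed embedding, so the composite is proper. An embedding is a monomorphism, so the higher diagonals of $\Xcal$ are those of $h$. The ordinary case is the same argument with $k=0$.}}

\section{The limit case}
\label{SecInf}

\blockn{Call an object \emph{$\infty$-finite} if it is $k$-finite for every $k$. The proof of \ref{Splice} starts from a top degree, so it does not apply directly to this notion. We show that theorem \ref{ThB} remains true at $k=\infty$ for truncated objects, and that this restriction cannot be removed. Recall that a space is \emph{$\pi$-finite} if it is truncated and has finitely many components and finite homotopy groups.}

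\block{\label{Lisse}The following standard fact identifies the objects involved.

\Lem{A truncated object of an $\infty$-topos is $\infty$-finite if and only if it is locally constant with $\pi$-finite values.}

\Dem{The condition is clearly sufficient. For the converse, note first that if $F$ is a $\pi$-finite space and $K$ a truncated space, then the exponential $K^F$ of the constant objects is constant with value $\Map(F,K)$. Indeed $F$ can be replaced by a finite skeleton.

Let $X$ be $m$-truncated and $\infty$-finite. If $m=0$ it is cardinal finite, hence locally constant. If $m \geqslant 1$, we may assume by induction, after localizing, that $\tau_{m-1}X$ is a constant $\pi$-finite object $F$. Locally on $F$, the map $X \to F$ has a section and constant $\pi_m$, so it is a constant $K(G,m)$ with $G$ a finite group \cite[7.2.2.12]{HTT}. By the first remark, the automorphism object of $K(G,m)$ is constant. So $X \to F$ is classified by a map from $F$ to the constant object $\coprod_G B\mathrm{Aut}(K(G,m))$. By the same remark this map is locally constant, and hence so is $X$.}}

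\block{\label{ThInf}\Th{An $\infty$-topos is zero dimensional with all its iterated diagonals proper if and only if each of its truncated objects is covered by locally constant $\pi$-finite objects.}

\Dem{Assume the first condition, and let $X$ be $m$-truncated. By \ref{ThB} it is covered by $(m+1)$-finite objects $Y$. The $\tau_mY$ still cover $X$, and they are locally constant and $\pi$-finite by \ref{Lisse}.

Conversely, let $X$ be any object and cover $\tau_kX$ by locally constant $\pi$-finite objects $F$. The objects $F \times_{\tau_kX} X$ are $k$-finite and cover $X$. So \ref{ThB} applies for every $k$.}

In an $n$-localic $\infty$-topos, and more generally in a bounded one \cite[A.7.1]{SAG}, every object is covered by truncated objects. For these $\infty$-toposes the theorem characterizes generation by locally constant $\pi$-finite objects.}

\block{\Prop{There is a zero dimensional, Postnikov complete $\infty$-topos, all of whose iterated diagonals are proper, which is not generated by $\infty$-finite objects.}

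\Dem{We need zero dimensional spaces $L_n$, for $n \geqslant 3$, with non-zero classes $c_n \in H^n(L_n,\Q)$. We use spaces considered by R.~Wiegand, and recall the argument of K.~Aoki \cite[section 2]{Aoki}, given there with coefficients $\mathbb{F}_2$.

Let $D_i$ be a discrete set of cardinality $\aleph_i$. Let $L_n$ be the product of the one point compactifications of $D_0,\dots,D_n$, with the point $(\infty,\dots,\infty)$ removed. It is covered by the $n+1$ open sets $\{x_i \neq \infty\}$. These sets and their intersections are disjoint unions of profinite sets, hence acyclic. So $H^n(L_n,\Q)$ is the space of functions $D_0 \times \dots \times D_n \to \Q$ modulo sums $\varphi_0+\dots+\varphi_n$, where $\varphi_i$ is constant off a finite set on each line in direction $i$.

Choose $e_i:D_i \to \{0,1\}$ with both fibres of cardinality $\aleph_i$. Then $\prod_i e_i(x_i)$ is not such a sum. This is clear for $n=0$. For $n>0$, the exceptional sets of $\varphi_n$ involve at most $\aleph_{n-1}$ values of $x_n$. Take two other values at which $e_n$ is $1$ and $0$, and subtract the corresponding equations. This removes $\varphi_n$ and reduces to the case $n-1$. We let $c_n$ be the class of this function.

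Now let $L=\{*\} \sqcup \coprod_{n \geqslant 3} L_n$, where each $L_n$ is open and the sets $\{*\} \cup \bigcup_{n \geqslant m} L_n$ form a basis of neighbourhoods of $*$. This space is zero dimensional. Let $\Xcal$ be the Postnikov completion of $\sh(L)$ \cite[A.7.2]{SAG}. It is an $\infty$-topos whose objects are the Postnikov towers in $\sh(L)$, and it has the same truncated objects as $\sh(L)$. These are covered by clopen subsets of $L$. By \ref{ThInf}, $\Xcal$ is zero dimensional and all its diagonals are proper.

Extend $c_n$ by zero to $L$, and let $A_n$ be the fibre of $c_n:1 \to K(\Q,n)$. This object is $(n-2)$-connected and $(n-1)$-truncated. So there is an object $A$ of $\Xcal$ with
\[ \tau_kA=\prod_{3 \leqslant n \leqslant k+1} A_n \]
for all $k$, and $A$ covers $1$.

Suppose that $A$ is covered by $\infty$-finite objects. One of them, say $Y$, has a support containing $*$, and hence containing some $L_n$. From now on we restrict to this $L_n$. The object $B=\tau_{n-1}Y$ is inhabited, and it is locally constant and $\pi$-finite by \ref{Lisse}. It maps to $A_n$, so $c_n$ vanishes on $B$.

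A $\pi$-finite space has no rational cohomology in positive degrees. The remark opening the proof of \ref{Lisse} therefore shows that
\[ K(\Q^{\tau_0B},n)=K(\Q,n)^{\tau_0B} \longrightarrow K(\Q,n)^B \]
is locally an equivalence, hence an equivalence. Thus $H^n(B,\Q)=H^n(L_n,\Q^{\tau_0B})$. Averaging over the inhabited cardinal finite object $\tau_0B$ gives a retraction of $\Q \to \Q^{\tau_0B}$. So $H^n(L_n,\Q) \to H^n(B,\Q)$ is injective, which contradicts $c_n \neq 0$.}}

\end{document}
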